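\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Remark}

\DeclareMathOperator*{\colim}{\mathsf{colim}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Algm}{\mathsf{Alg}^{\mathsf m}}
\newcommand{\Psh}{\mathsf{PShv}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\Euc}{\mathsf{Euc}}
\newcommand{\Br}{\mathsf{Bar}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\disk}{\mathcal{D}\mathsf{isk}}
\newcommand{\mfld}{\mathcal{M}\mathsf{fld}}
\newcommand{\snglr}{\mathcal{S}\mathsf{nglr}}
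\newcommand{\bsc}{\mathcal{B}\mathsf{sc}}
\newcommand{\bcH}{\boldsymbol{\mathcal H}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\RR}{\mathbb R}
\newcommand{\sC}{\mathsf C}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title{Factorization homology of stratified spaces by cutting along walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ayala, Francis, and Tanaka that homology theories for structured stratified spaces are equivalent to disk algebras. The absolute and relative forms are proved together, for any target whose tensor product distributes over geometric realizations and sequential colimits. Excision and continuity follow from one descent statement for embeddings of disks. Uniqueness follows by cutting a stratified space along coordinate spheres, hyperplanes, and cylinders, and the same argument shows that the colimits defining factorization homology exist. The proof does not use the localization theorem for disks, siftedness, the pushforward formula, resolution of singularities, or handlebody decompositions.
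\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article gives a short proof of the main theorem of Ayala, Francis \& Tanaka in \cite{AFT2}, which characterizes factorization homology of stratified spaces by two axioms. We first recall the statement and how it has been proved.

\medskip

Factorization homology extends an algebra, defined on disjoint unions of local models, to all spaces built from those models. Lurie introduced it in \S5.5 of \cite{HA} as a topological counterpart of the chiral homology of Beilinson \& Drinfeld \cite{BD}. For manifolds, Ayala \& Francis showed in \cite{AF1} that it is determined by a multiplicative form of the Eilenberg--Steenrod axioms; see also \cite{AF2}. In \cite{AFT2} the local models are the objects of an $\infty$-category of basics $\cB$, which prescribes both singularities and tangential structures. A symmetric monoidal functor $H\colon\mfld(\cB)\to\cV$ is a \emph{homology theory} if the maps
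\[
H(W_-)\underset{H(\RR\times W_0)}{\bigotimes}H(W_+)\longrightarrow H(W)
\qquad\text{and}\qquad
\colim_n H(U_n)\longrightarrow H\Bigl(\bigcup_n U_n\Bigr)
\]
are equivalences, for each collar-gluing $W\cong W_-\cup_{\RR\times W_0}W_+$ and each increasing sequence of open subspaces $U_n$. There is a parallel notion over a fixed $\cB$-manifold $X$. Both are recalled in Definition~\ref{def.homology}.

\begin{maintheorem}[Theorem~\ref{main}]
Let $\cV$ be a symmetric monoidal $\infty$-category which admits geometric realizations and sequential colimits, and whose tensor product distributes over both. Let $\cB$ be an $\infty$-category of basics and $X$ a $\cB$-manifold. Then absolute and relative factorization homology exist, and they are equivalences
\[
\Alg_{\disk(\cB)}(\cV)\xra{~\simeq~}\bcH\bigl(\mfld(\cB),\cV\bigr)
\qquad\text{and}\qquad
\Alg_X(\cV)\xra{~\simeq~}\bcH\bigl(\mfld(\cB)_{/X},\cV\bigr)~.
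\]
\end{maintheorem}

Every $\ot$-sifted cocomplete $\cV$ satisfies the hypothesis, so this contains Theorem~2.43 of \cite{AFT2}.

\medskip

The proof in \cite{AFT2} has two halves. For existence, the maximal subgroupoid of $\disk(\cB)_{/X}$ is computed in terms of configuration spaces, and $\disk(\cB)_{/X}$ is shown to be a localization of a poset of disks. A hypercover argument then gives a finality statement for constructible bundles. This yields the siftedness of $\disk(\cB)_{/X}$ and a pushforward formula, of which excision is a special case. The localization step is delicate: its proof was completed by Karlsson, Scheimbauer \& Walde \cite{KSW} and, for manifolds, by Arakawa \cite{Ar}. The second half, uniqueness, quotes the open handlebody decompositions of \cite{AFT1}, which rest on tubular neighborhoods and resolution of singularities.

\medskip

We replace all of this with three arguments.

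First, the bar construction of a collar-gluing $f\colon W\to[-1,1]$ has the same colimit as the diagram of open subspaces $W\smallsetminus f^{-1}(S)$, for $S\subset(-1,1)$ finite and nonempty (Lemma~\ref{final}). Both axioms thus concern families of open subspaces in which every finite subset of $W$ lies in some member. Embeddings of disks satisfy descent for such families, because a germ of an embedding lands in an open subspace as soon as its centers do (Proposition~\ref{descent}).

Second, a bicollared separating hypersurface, which we call a \emph{wall}, meets \emph{every} open subspace in a wall. So one can cut repeatedly without arranging any transversality. Coordinate spheres cut a stratified space into open subspaces of charts. Coordinate hyperplanes and cylinders then cut these into basics and products with spaces of lower dimension (Theorem~\ref{generation}). This proves uniqueness.

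Third, we construct factorization homology in a cocompletion of $\cV$, where its existence is formal. It satisfies both axioms there, so by the cutting argument its values already lie in $\cV$. This is why siftedness is not needed.

\medskip

Several of these ideas have earlier sources. Descent of the kind used here is due to Weiss \cite{We} and Boavida de Brito \& Weiss \cite{BW}; see \cite{Ar} for a recent account and \cite{KSW} for stratified spaces. It is usually proved through configuration spaces. Germs of embeddings are used for a related purpose in \S5.4.1 of \cite{HA}. The closest precedent for our treatment of excision is the work of Krannich \& Kupers \cite{KK}, who resolve a gluing of smooth manifolds by parallel walls in order to identify its presheaf on disks with a relative tensor product. The induction over boxes and charts follows the pattern of the Mayer--Vietoris arguments in \S5 of \cite{BT} and, for stratified spaces, in \S5.1 of \cite{Fr}. Enlarging the target is a standard device from \S4.8.1 of \cite{HA}. What we add is the proof of generation by cutting, its use in place of siftedness, and the resulting self-contained proof for stratified spaces. The localization, pushforward, and handlebody theorems say more than the characterization requires, and we do not reprove them.

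\medskip

Section~\ref{sec.rec} lists everything that we quote. Section~\ref{sec.geom} contains the geometry, in which neither $\cB$ nor $\cV$ appears. Section~\ref{sec.fact} deduces the theorem. From \cite{AFT2} we take only definitions.

\begin{conventions}
We use $\infty$-categories and $\infty$-operads as in \cite{HTT} and \cite{HA}, so colimits of spaces are homotopy colimits. Stratified spaces are second countable. This is implicit in \cite{AFT2}, since the generation statement used there (Corollary~2.36) can hold only for such spaces.
\end{conventions}

\section{Recollections}\label{sec.rec}

\subsection{Stratified spaces}

Stratified spaces, and maps among them, are conically smooth in the sense of \cite{AFT1}; there is a summary in \S1.1 of \cite{AFT2}. A \emph{basic} is a stratified space
\[
B=\RR^i\times\sC(Z)~,
\]
where $\sC(Z)$ is the open cone on a compact stratified space $Z$, and $\sC(\emptyset)=\ast$. We write its points as $(x,[s,z])$, with $s\geq0$. Its \emph{center} is the point where $x=0$ and $s=0$. A \emph{disk} is a finite, possibly empty, disjoint union of basics.

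A stratified space is paracompact and Hausdorff, and the images of open embeddings of basics, called \emph{charts}, form a basis for its topology. Its dimension is the supremum of the dimensions of its strata, with $\dim\emptyset=-1$. Basics are connected and finite dimensional, and $\dim Z<\dim B$.

For $g$ and $h$ smooth and $h>0$, a map of the form
\begin{equation}\label{smooth}
(x,[s,z])\longmapsto\bigl(g(x,s),[s\,h(x,s),z]\bigr)
\end{equation}
is conically smooth, because its derivative along the cone locus has the same form. Likewise, smooth functions of $(x,s)$ are conically smooth. In particular each chart carries bump functions of $|x|^2+s^2$, and the usual argument gives conically smooth partitions of unity subordinate to any open cover (see \S7.1 of \cite{AFT1}).

Let $\Euc$ be the category of Euclidean spaces and smooth maps. For stratified spaces $Y$ and $W$ there is a presheaf of sets on $\Euc$,
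\[
E(Y,W)\colon\RR^m\longmapsto\bigl\{\text{open embeddings }Y\times\RR^m\hookrightarrow W\times\RR^m\text{ over }\RR^m\bigr\}~.
\]
Evaluating it on the extended simplices $\Delta^p_e=\{t\in\RR^{p+1}\mid\sum t_j=1\}$ defines the mapping space $\snglr(Y,W)$ of the $\infty$-category $\snglr$. Disjoint union makes $\snglr$ symmetric monoidal.

\begin{observation}\label{shrink}
For $0<r\leq\infty$, let $B_r\subset B$ be the open subspace on which $s$ and all $|x_j|$ are less than $r$. For $r<r'$, choose an odd diffeomorphism $(-r,r)\cong(-r',r')$ which is the identity near $0$. Applied to $s$ and to each $x_j$, it gives an isomorphism $B_r\cong B_{r'}$. Linear interpolation is an isotopy from this isomorphism to the inclusion. So the inclusion $B_r\subset B_{r'}$ is an equivalence in $\snglr$.
\end{observation}

A \emph{collar-gluing} is a weakly constructible bundle $f\colon W\to[-1,1]$. One writes $W_-=f^{-1}[-1,1)$, $W_0=f^{-1}(0)$, and $W_+=f^{-1}(-1,1]$, and over the open interval one identifies $f$ with the projection from $(-1,1)\times W_0\cong\RR\times W_0$. We will only need to construct collar-gluings of the following \emph{standard} kind: $f$ is continuous, and there is an open embedding $\kappa\colon(-2,2)\times W_0\hookrightarrow W$ such that $f\kappa(t,y)=t$ for $|t|\leq1$, and $|f|=1$ outside $\kappa((-1,1)\times W_0)$. Such an $f$ becomes a constructible bundle after refining $W$ along $\kappa(\{\pm1\}\times W_0)$.

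An \emph{$\infty$-category of basics} is a right fibration $\cB\to\bsc$ over the full $\infty$-subcategory $\bsc\subset\snglr$ of basics. The symmetric monoidal $\infty$-category of \emph{$\cB$-manifolds} is the pullback
\[
\mfld(\cB)=\snglr\underset{\Psh(\bsc)}{\times}\Psh(\bsc)_{/\cB}
\]
along the restricted Yoneda functor, where the presheaf categories are monoidal under coproduct.

\subsection{Symmetric monoidal $\infty$-categories}

Here $\Alg_\cM(\cC)$ denotes the $\infty$-category of all maps of $\infty$-operads $\cM\to\cC$. Say that $\cC$ is \emph{$\ot$-cocomplete} if it admits small colimits and its tensor product preserves them in each variable. We quote two formal results.

\begin{prop}[Proposition~4.8.1.10 of \cite{HA}]\label{enlarge}
Suppose that a symmetric monoidal $\infty$-category $\cV$ admits colimits of a given collection of small shapes, and that its tensor product preserves them in each variable. Then there is a fully faithful symmetric monoidal functor $\cV\hookrightarrow\widehat\cV$ which preserves these colimits, with $\widehat\cV$ $\ot$-cocomplete.
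\end{prop}

\begin{prop}[Corollary~3.1.3.5 of \cite{HA}, with \S3.1.1 there]\label{free}
Let $\iota\colon\cD\to\cM$ be a map of essentially small $\infty$-operads, and let $\cC$ be $\ot$-cocomplete. Then restriction $\iota^\ast\colon\Alg_\cM(\cC)\to\Alg_\cD(\cC)$ has a left adjoint $\iota_!$. For each $W\in\cM$, the unit of the adjunction induces an equivalence
\[
\colim_{(D_1,\dots,D_k)\to W}A(D_1)\ot\dots\ot A(D_k)\xra{~\simeq~}\iota_!A(W)~,
\]
where the colimit is over the $\infty$-category of active morphisms to $W$ from finite tuples of objects of $\cD$.
\end{prop}

\subsection{Smooth presheaves}

For a presheaf of spaces $F$ on $\Euc$, put $\Pi F=\colim_{\bDelta^{\op}}F(\Delta^\bullet_e)$. The functor $\Pi$ preserves colimits, and $\Pi E(Y,W)\simeq\snglr(Y,W)$. For $O\subset\RR^m$ open, let $\un O$ be the presheaf of smooth maps to $O$. We quote two classical facts.
\begin{itemize}
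\item Restriction to ordinary simplices is an equivalence $\Pi\un O\to\Sing(O)$; see \S5 of \cite{Bu}.
\item For an open cover $\{O_j\}$ of $\RR^m$, the map $\colim_J\Sing(O_J)\to\Sing(\RR^m)$ is an equivalence, where $J$ runs over nonempty finite sets of indices and $O_J=\bigcap_{j\in J}O_j$; see \S4 of \cite{Se} or Theorem~A.3.1 of \cite{HA}.
\end{itemize}

\begin{observation}\label{union}
Let $F$ be a presheaf of sets, and $\alpha\mapsto F_\alpha$ a monotone family of subpresheaves indexed by a poset. The fiber of $\colim_\alpha F_\alpha\to F$ over a section $e$ is the classifying space of $\{\alpha\mid e\in F_\alpha\}$. If each of these posets is empty or weakly contractible, it follows that
\[
\colim_\alpha\Pi F_\alpha~\simeq~\Pi\Bigl(\bigcup_\alpha F_\alpha\Bigr)~.
\]
\end{observation}

The next lemma is a familiar form of the small simplices theorem.

\begin{lemma}\label{small}
Let $F'\subset F$ be presheaves of sets on $\Euc$. Suppose that for each $e\in F(\RR^m)$ there is an open cover $\{O_j\}$ of $\RR^m$ with the following property: for smooth $g\colon\RR^k\to\RR^m$, the section $g^\ast e$ lies in $F'$ if and only if $g$ factors through some $O_j$. Then $\Pi F'\to\Pi F$ is an equivalence.
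\end{lemma}

\begin{proof}
The presheaf $F$ is a colimit of representables, and colimits of presheaves commute with pullback. So we may assume that $F=\un{\RR^m}$ and $F'=\bigcup_j\un{O_j}$. Observation~\ref{union} gives $\Pi F'\simeq\colim_J\Pi\un{O_J}$, and the two facts above identify this with $\Pi\un{\RR^m}$.
\end{proof}

\section{Walls and disks}\label{sec.geom}

\subsection{Resolving a collar-gluing}

We recall the bar construction of a collar-gluing and compare it with a diagram of open subspaces.

\begin{construction}\label{bar}
Let $f\colon W\to[-1,1]$ be a collar-gluing. For a finite subset $S\subset(-1,1)$, put
\[
I_S=[-1,1]\smallsetminus S\qquad\text{and}\qquad W_S=f^{-1}(I_S)~.
\]
Let $\cI$ be the $\infty$-category whose objects are the $I_S$ and whose mapping spaces consist of the increasing smooth open embeddings which are the identity near $\pm1$. A morphism $I_S\to I_T$ determines a monotone map $T\to S$: send $t$ to the point of $S$ separating the components mapped below $t$ from those mapped above $t$. Every monotone map occurs, and the embeddings inducing a given one form a convex set. So $I_S\mapsto S$ is an equivalence from $\cI$ to the opposite of the augmented simplex category.

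Acting on the first factor of the collar $(-1,1)\times W_0$, and by the identity elsewhere, defines a functor $\cI\to\snglr$ with values $I_S\mapsto W_S$. Since $W_\emptyset=W$, this is a simplicial object
\[
\Br_\bullet(f)\colon\bDelta^{\op}\longrightarrow\snglr_{/W}~,\qquad
\Br_p(f)\cong W_-\sqcup(\RR\times W_0)^{\sqcup p}\sqcup W_+~.
\]
\end{construction}

Let $\cP$ be the poset of nonempty finite subsets of $(-1,1)$. Remembering only the linear order of a subset defines a functor $\cP\to\bDelta$. By construction, $\Br_\bullet(f)$ restricts on $\cP^{\op}$ to the diagram of open subspaces $S\mapsto W_S$.

\begin{lemma}\label{final}
The functor $\cP^{\op}\to\bDelta^{\op}$ is final.
\end{lemma}

\begin{proof}
By Theorem~4.1.3.1 of \cite{HTT}, we must show that each $\cP_{/[n]}$ is weakly contractible. An object is a set $S\in\cP$ with a monotone map $S\to[n]$. Taking graphs identifies $\cP_{/[n]}$ with the poset of nonempty finite chains in $(-1,1)\times[n]$, ordered by
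\[
(t,i)<(t',i')\quad\Longleftrightarrow\quad t<t'\ \text{ and }\ i\leq i'~.
\]
So the nerve of $\cP_{/[n]}$ is the barycentric subdivision of the nerve of this poset. The latter poset is directed, since each finite subset has an upper bound of the form $(t,n)$.
\end{proof}

\subsection{Descent for embeddings of disks}

\begin{definition}\label{def.ample}
A monotone family $(U_\alpha)_{\alpha\in\Lambda}$ of open subspaces of $W$, indexed by a poset, is \emph{ample} if, for each subset $K\subset W$, the poset
\[
\Lambda_K=\{\alpha\mid K\subset U_\alpha\}
\]
is empty or weakly contractible, and is nonempty when $K$ is finite.
\end{definition}

\begin{observation}\label{two-families}
An increasing sequence of open subspaces with union $W$ is ample. So is the family $(W_S)_{S\in\cP^{\op}}$ of a collar-gluing. Indeed, in that case $\Lambda_K$ consists of the sets $S$ which miss $f(K)$. These are closed under union, and they exist when $K$ is finite.
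\end{observation}

\begin{prop}\label{descent}
For each ample family in $W$ and each disk $D$, the map
\[
\colim_{\alpha\in\Lambda}\snglr(D,U_\alpha)\longrightarrow\snglr(D,W)
\]
is an equivalence.
\end{prop}

\begin{proof}
Put $D^0=D$, and for $n\geq1$ let $D^n\subset D$ be obtained by replacing each component $B$ with $B_{1/n}$. The closure $\ov{D^{n+1}}$ is compact and lies in $D^n$. Every neighborhood of the finite set of centers contains some $D^n$. Consider the presheaves of germs
\[
G_\alpha=\colim_nE(D^n,U_\alpha)~\subset~G=\colim_nE(D^n,W)~.
\]
These are presheaves of sets, since the colimits are filtered. By Observation~\ref{shrink}, $\Pi$ carries each restriction map in these sequences to an equivalence. So the map in question is $\colim_\alpha\Pi G_\alpha\to\Pi G$.

Let $e\in G(\RR^m)$ be represented by a family of embeddings $e_p\colon D^n\to W$, for $p\in\RR^m$. For $l>n$, put $K_l=\bigcup_pe_p(D^l)$. Then $\{\alpha\mid e\in G_\alpha\}$ is the increasing union of the posets $\Lambda_{K_l}$, so it is empty or weakly contractible. By Observation~\ref{union}, $\colim_\alpha\Pi G_\alpha\simeq\Pi G'$, where $G'=\bigcup_\alpha G_\alpha$.

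It remains to apply Lemma~\ref{small} to $G'\subset G$. For $e$ as above, $l>n$, and $\alpha\in\Lambda$, put
\[
O_{l,\alpha}=\bigl\{p\in\RR^m\mid e_p(\ov{D^l})\subset U_\alpha\bigr\}~.
\]
These sets are open, because $\ov{D^l}$ is compact. They cover $\RR^m$, because each $e_p$ carries the centers into some $U_\alpha$, and hence carries some $\ov{D^l}$ there. Finally, $g^\ast e$ lies in $G_\alpha$ if and only if there is an $l$ with $e_{g(q)}(D^l)\subset U_\alpha$ for all $q$. Since $\ov{D^{l+1}}\subset D^l$, this happens if and only if $g$ factors through $O_{l,\alpha}$ for some $l$.
\end{proof}

\subsection{Cutting along walls}

The goal of this subsection is the following result. In \cite{AFT2} it is deduced from the handlebody theorem of \cite{AFT1}.

\begin{theorem}[Generation]\label{generation}
Let $\cG$ be a class of stratified spaces which is closed under isomorphism and contains $\emptyset$ and the basics. Suppose that:
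\begin{enumerate}
\item if $W$ has a standard collar-gluing with $W_-$, $\RR\times W_0$, and $W_+$ in $\cG$, then $W$ is in $\cG$;
\item if $W$ is the union of an increasing sequence of open subspaces in $\cG$, then $W$ is in $\cG$.
\end{enumerate}
Then $\cG$ contains every stratified space.
\end{theorem}

\begin{definition}
A \emph{wall} in a stratified space $Y$ is a partition of $Y$ into open subspaces $Y^-$ and $Y^+$, its \emph{sides}, and a stratified space $\Sigma$, subject to the following condition. There is an open embedding $c\colon N\hookrightarrow Y$ of an open neighborhood $N\subset\RR\times\Sigma$ of $\{0\}\times\Sigma$, with $c(0,y)=y$ and with $c(t,y)\in Y^\pm$ whenever $\pm t>0$.
\end{definition}

No uniform width is required of $N$. Consequently, if $\Sigma$ is a wall in $Y$ and $U\subset Y$ is any open subspace, then $\Sigma\cap U$ is a wall in $U$, with sides $Y^\pm\cap U$. Also, $\RR^k\times\Sigma$ is a wall in $\RR^k\times Y$.

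\begin{lemma}\label{wall}
If $\Sigma$ is a wall in $Y$, then $Y$ has a standard collar-gluing with $Y_0=\Sigma$ and $Y_\pm\cong Y^\pm$.
\end{lemma}

\begin{proof}
Since $Y$ is normal and $\Sigma$ is closed, there is an open set $O$ with $\Sigma\subset O\subset\ov O\subset c(N)$. We seek a conically smooth function $\delta\colon\Sigma\to(0,\infty)$ such that
\[
[-2\delta(y),2\delta(y)]\times\{y\}~\subset~c^{-1}(O)\qquad\text{for all }y\in\Sigma~.
\]
Locally a small constant will do, and the condition is preserved by convex combinations. So a partition of unity provides $\delta$. Define an open embedding
\[
\kappa\colon(-2,2)\times\Sigma\longrightarrow Y~,\qquad\kappa(t,y)=c(t\delta(y),y)~.
\]
The band $\kappa([-1,1]\times\Sigma)$ is closed in $c(N)$ and contained in $\ov O$, so it is closed in $Y$. Set $f\kappa(t,y)=t$ on this band, and $f=\pm1$ on the closed set $Y^\pm\smallsetminus\kappa((-1,1)\times\Sigma)$. These three closed sets cover $Y$, and the definitions agree on overlaps. So $f$ is continuous, and it is a standard collar-gluing. Reparametrizing the collar identifies $Y_-=f^{-1}[-1,1)$ with $f^{-1}[-1,0)=Y^-$, and likewise $Y_+$ with $Y^+$.
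\end{proof}

\begin{proof}[Proof of Theorem~\ref{generation}]
Call $Y$ \emph{good} if $\RR^k\times Y\in\cG$ for all $k\geq0$. The empty space and the basics are good. Good spaces are closed under product with $\RR$ and under sequential unions. By Lemma~\ref{wall}, applied to $\RR^k\times\Sigma\subset\RR^k\times Y$, a space with a wall is good if the wall and its two sides are good.

Each stratified space is a countable union of charts, and so a sequential union of finite dimensional open subspaces. It therefore suffices to prove, by induction on $d$, that spaces of dimension at most $d$ are good. The case $d=-1$ is that of the empty space, so let $d\geq0$. A wall in a space of dimension at most $d$ has dimension less than $d$, and is good by induction. Thus:
\begin{itemize}
\item[$(\ast)$] a space of dimension at most $d$ is good if it has a wall whose two sides are good.
\end{itemize}

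\medskip
\noindent{\bf Open subspaces of a basic.}
Let $B=\RR^i\times\sC(Z)$ have dimension at most $d$. A \emph{box} is a subspace of one of the forms
\[
Q\times\{s<r\}\qquad\text{or}\qquad Q\times(a,b)\times V~,
\]
where $Q\subset\RR^i$ is a product of bounded open intervals, $V\subset Z$ is open, and $r$, $a$, $b$ are positive real numbers. Boxes form a basis for the topology of $B$, so each open subspace is a sequential union of finite unions of boxes. Hence it suffices to show that a finite union of boxes $U$ is good.

Consider the walls $\{x_j=\lambda\}$ and $\{s=\lambda\}$ in $B$, where $\lambda$ runs through the finitely many endpoints which occur, in that coordinate, among the given boxes. Apply $(\ast)$ to each of these walls in turn. We are reduced to showing that $U\cap R$ is good whenever $R$ is a nonempty intersection of one side of each wall. There are two cases, with intervals now possibly unbounded.
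\begin{itemize}
\item $R=Q'\times\{s<r'\}$. Each of the given boxes contains $R$ or misses it. So $U\cap R$ is empty or isomorphic to $B$.
\item $R=Q'\times(a',b')\times Z$. Each of the given boxes meets $R$ in $Q'\times(a',b')\times V$ for some open, possibly empty, $V\subset Z$. So $U\cap R\cong\RR^{i+1}\times V'$ for an open $V'\subset Z$. Since $\dim Z<d$, the space $V'$ is good.
\end{itemize}
In both cases $U\cap R$ is good.

\medskip
\noindent{\bf The general case.}
Let $Y$ have dimension at most $d$, and let $B=\RR^i\times\sC(Z)\subset Y$ be a chart. Put $\rho=(|x|^2+s^2)^{1/2}$. Polar coordinates identify the complement of the center in $B$ with $(0,\infty)\times\Sigma$, where $\Sigma$ is the join of $S^{i-1}$ and $Z$. Explicitly, $\Sigma$ is the union of open subspaces $S^{i-1}\times\sC(Z)$ and $\RR^i\times Z$, and the identification is
\[
\bigl(\rho,\ x/|x|,\ [s/|x|,z]\bigr)\ \text{ where }x\neq0~,\qquad
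\bigl(\rho,\ x/s,\ z\bigr)\ \text{ where }s\neq0~.
\]
This map and its inverse are conically smooth by~(\ref{smooth}). For $r>0$ the set $\{\rho\leq r\}$ is compact, hence closed in $Y$. So $\{\rho=r\}$ is a wall in $Y$, with sides $\{\rho<r\}$ and $Y\smallsetminus\{\rho\leq r\}$. Call the first of these sides a \emph{ball}.

We claim that an open subspace $U\subset Y$ which lies in a union of $m$ balls is good. For $m=0$ it is empty. For $m>0$, cut $U$ along the wall of the last ball. One side is an open subspace of a basic, and is good by the previous step. The other side lies in the remaining $m-1$ balls, and is good by induction on $m$. The claim follows from $(\ast)$.

Finally, $Y$ is a countable union of balls, and hence a sequential union of good open subspaces. So $Y$ is good.
\end{proof}

\section{Factorization}\label{sec.fact}

Throughout this section we fix:
\begin{itemize}
\item an $\infty$-category of basics $\cB$ and a $\cB$-manifold $X$;
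\item a symmetric monoidal $\infty$-category $\cV$ which admits geometric realizations and sequential colimits, and whose tensor product preserves both in each variable.
\end{itemize}

\subsection{Disk algebras and homology theories}

For an $\infty$-category $\cE$, let $\cE^\amalg$ be the $\infty$-operad in which a multi-morphism $(e_1,\dots,e_k)\to e$ is a tuple of morphisms $e_j\to e$ (\S2.4.3 of \cite{HA}). The $\infty$-operad structure on $\mfld(\cB)_{/X}$ is defined in \S1.2 of \cite{AFT2} by base change of $(\mfld(\cB)_{/X})^\amalg\to\mfld(\cB)^\amalg$ to the symmetric monoidal $\infty$-category $\mfld(\cB)$.

To treat the absolute and relative cases together, let $\cM$ be either of the $\infty$-operads $\mfld(\cB)$ and $\mfld(\cB)_{/X}$. Let $\iota\colon\cD\hookrightarrow\cM$ be the full suboperad of objects whose underlying stratified space is a disk. Thus $\cD$ is $\disk(\cB)$ or $\disk(\cB)_{/X}$. We will use only one property of $\cM$.

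\begin{observation}\label{lift}
If $\cE\to\cE'$ is a right fibration, then $\cE^\amalg\to\cE'^{\amalg}$ is a right fibration on active morphisms. Each of the maps $\mfld(\cB)_{/X}\to\mfld(\cB)\to\snglr$ is a base change of a map of this kind. So $\cM\to\snglr$ is a right fibration on active morphisms.

Consequently, for $W\in\cM$, the $\infty$-category of active morphisms to $W$ is equivalent to that of tuples of stratified spaces $(Y_1,\dots,Y_k)$ with an open embedding $\bigsqcup_jY_j\hookrightarrow W$. In particular $\cM_{/W}\simeq\snglr_{/W}$. In this way we regard open subspaces of $W$, and the bar construction of a collar-gluing of $W$, as diagrams in $\cM_{/W}$.
\end{observation}

Call a multi-morphism $(W_1,\dots,W_k)\to W$, with $k\geq0$, a \emph{decomposition} if $\bigsqcup_jW_j\to W$ is an equivalence in $\snglr$. An algebra $H$ over $\cM$ or $\cD$ is \emph{multiplicative} if $\bigotimes_jH(W_j)\to H(W)$ is an equivalence for every decomposition. We write $\Algm\subset\Alg$ for the full $\infty$-subcategory of these.

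In the absolute case, multiplicative algebras are symmetric monoidal functors. In the relative case, they are the algebras which carry the pre-coCartesian morphisms of \cite{AFT2} to coCartesian ones. So $\Algm_\cD(\cV)$ is what \cite{AFT2} and our introduction denote by $\Alg_{\disk(\cB)}(\cV)$ and $\Alg_X(\cV)$, respectively. \emph{Factorization homology} is by definition a left adjoint $\int$ to the restriction
\[
\iota^\ast\colon\Algm_\cM(\cV)\longrightarrow\Algm_\cD(\cV)~.
\]

\begin{definition}\label{def.homology}
The full $\infty$-subcategory $\bcH(\cM,\cV)\subset\Algm_\cM(\cV)$ of \emph{homology theories} consists of those $H$ which satisfy the following conditions for each $W\in\cM$.
\begin{itemize}
\item {\bf $\ot$-Excision:} for each collar-gluing $f$ of $W$, the map
\[
H(W_-)\underset{H(\RR\times W_0)}{\bigotimes}H(W_+)~=~\colim_{\bDelta^{\op}}H\bigl(\Br_\bullet(f)\bigr)\longrightarrow H(W)
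\]
is an equivalence.
\item {\bf Continuity:} for each increasing sequence of open subspaces $U_n$ with union $W$, the map $\colim_nH(U_n)\to H(W)$ is an equivalence.
\end{itemize}
\end{definition}

\begin{remark}\label{same}
By Lemma~\ref{final}, the excision map is identified with
\begin{equation}\label{cech}
\colim_{S\in\cP^{\op}}H(W_S)\longrightarrow H(W)~.
\end{equation}
In \cite{AFT2} the bar construction is obtained by extending the inverse image functor $f^{-1}$ over isotopies of intervals. It too restricts on $\cP^{\op}$ to $S\mapsto W_S$, so the excision map of \cite{AFT2} is also~(\ref{cech}). Thus Definition~\ref{def.homology} agrees with Definition~2.37 there.
\end{remark}

\subsection{Extension from disks}

We first treat a target with all colimits.

\begin{prop}\label{extension}
Let $\cC$ be $\ot$-cocomplete, and let $A\in\Algm_\cD(\cC)$. Then the unit $A\to\iota^\ast\iota_!A$ is an equivalence, the values of $\iota_!A$ are
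\begin{equation}\label{formula}
\iota_!A(W)~\simeq~\colim\bigl(\cD_{/W}\to\cD\xra{A}\cC\bigr)~,
\end{equation}
and $\iota_!A$ is a homology theory.
\end{prop}

\begin{proof}
Write $F=\iota_!A$. By Observation~\ref{lift}, the colimit of Proposition~\ref{free} is indexed by tuples of disks disjointly embedded in $W$. The inclusion of $\cD_{/W}$, as the tuples of length one, has a left adjoint given by disjoint union. So this inclusion is final, which proves~(\ref{formula}). In other words, the underlying functor of $F$ is the left Kan extension of that of $A$. Since $\iota$ is fully faithful, the unit is an equivalence.

\medskip
\noindent{\bf Multiplicativity.}
Let $(W_1,\dots,W_k)\to W$ be a decomposition. Since basics are connected, disjoint union is an equivalence $\prod_j\cD_{/W_j}\simeq\cD_{/W}$. The algebra structure of $F$ gives a commutative square
\[
\xymatrix{
\displaystyle\colim_{(D_j)}~\bigotimes_jF(D_j)\ar[r]\ar[d]&\displaystyle\colim_{(D_j)}~F\Bigl(\bigsqcup_jD_j\Bigr)\ar[d]\\
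\displaystyle\bigotimes_jF(W_j)\ar[r]&F(W)
}
\]
with colimits taken over this product. The top map is an equivalence because $A$ is multiplicative. The right map is an equivalence by~(\ref{formula}). So is the left map, by~(\ref{formula}) and because $\ot$ preserves colimits in each variable. Hence the bottom map is an equivalence.

\medskip
\noindent{\bf Excision and continuity.}
By Observation~\ref{two-families} and Remark~\ref{same}, it suffices to show that $\colim_\alpha F(U_\alpha)\to F(W)$ is an equivalence for each ample family in $W$. Let
\[
h\colon\cM_{/W}\longrightarrow\Psh(\cD_{/W})\qquad\text{and}\qquad L\colon\Psh(\cD_{/W})\longrightarrow\cC
\]
be the restricted Yoneda functor and the colimit preserving extension of $A$. By~(\ref{formula}), $F\simeq Lh$ on $\cM_{/W}$. So it is enough to show that $\colim_\alpha h(U_\alpha)\to h(W)$ is an equivalence. At an object $e\colon D\hookrightarrow W$, the value of $h(Y)$ is the fiber of $\snglr(D,Y)\to\snglr(D,W)$ over $e$. Colimits of spaces commute with taking fibers, so the assertion is Proposition~\ref{descent}.
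\end{proof}

\subsection{The characterization}

\begin{theorem}[Characterization of factorization homology]\label{main}
The left adjoint $\int\colon\Algm_\cD(\cV)\to\Algm_\cM(\cV)$ exists. Its values are
\[
\int_WA~\simeq~\colim\bigl(\cD_{/W}\to\cD\xra{A}\cV\bigr)~,
\]
and it is an equivalence onto $\bcH(\cM,\cV)$, with inverse $\iota^\ast$.
\end{theorem}

\begin{proof}
By Proposition~\ref{enlarge}, we may regard $\cV$ as a replete full subcategory of a $\ot$-cocomplete $\widehat\cV$, closed under tensor products, geometric realizations, and sequential colimits. Let $A\in\Algm_\cD(\cV)$, and form $F=\iota_!A$ in $\widehat\cV$. It is a homology theory by Proposition~\ref{extension}.

We claim that $F$ takes values in $\cV$. Let $\cG$ be the class of stratified spaces $Y$ such that $F(W)\in\cV$ for every $W\in\cM$ whose underlying stratified space is isomorphic to $Y$. This class contains all disks, since $\iota^\ast F\simeq A$. It satisfies condition~(1) of Theorem~\ref{generation}: by excision and multiplicativity, $F(W)$ is a geometric realization of tensor products of values of $F$ on open subspaces isomorphic to $W_-$, $\RR\times W_0$, and $W_+$. It satisfies condition~(2) by continuity. So $\cG$ contains every stratified space, which proves the claim.

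Thus $\iota_!$ carries $\Algm_\cD(\cV)$ into $\bcH(\cM,\cV)$. Algebras in $\cV$ form a full $\infty$-subcategory of algebras in $\widehat\cV$, so the adjunction $\iota_!\dashv\iota^\ast$ restricts to one between $\Algm_\cD(\cV)$ and $\Algm_\cM(\cV)$. Hence $\int$ exists, and its unit is an equivalence. A fully faithful functor reflects colimits, so~(\ref{formula}) gives the asserted formula.

It remains to show that the counit $\varepsilon\colon\int\iota^\ast H\to H$ is an equivalence for each homology theory $H$. It is a map of homology theories, and by the triangle identity it is an equivalence on disks. Now let $\cG$ be the class of those $Y$ such that $\varepsilon_W$ is an equivalence for every $W\in\cM$ whose underlying stratified space is isomorphic to $Y$. Tensor products and colimits of equivalences are equivalences. So excision and continuity give conditions~(1) and~(2) as before, and Theorem~\ref{generation} completes the proof.
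\end{proof}

Taking $\cM=\mfld(\cB)$ and $\cM=\mfld(\cB)_{/X}$ gives the two equivalences of the introduction.

\end{document}
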